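\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\NNbar}{\overline{\mathbb{N}}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\algN}{\operatorname{Alg}(\N)}
\newcommand{\src}{(\mathbf{S},\mathbf{R},\mathbf{C})}
\newcommand{\tsrc}{\T\src}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An elementary proof of maximality for Orr's triangular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
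  Orr attached a triangular algebra of infinite multiplicity to each extended
  triangular system of Borel sets, and showed that maximal systems give maximal
  triangular algebras. His argument depends on the Interpolation Theorem for
  continuous nest algebras, a product of the similarity theory of nests. We give
  a short, self-contained proof whose deepest tool is Plancherel's theorem. It
  rests on an explicit expansion of the identity as a sum of strictly upper
  triangular rank-one operators, and it treats entries, rows and columns in a
  single case.
\end{abstract}

\maketitle

\section{Introduction}

The theory of triangular operator algebras began with Kadison and
Singer~\cite{KS}, who called an algebra $\T$ of Hilbert space operators
\emph{triangular} when $\T\cap\T^*$ is a maximal abelian self-adjoint algebra
(masa). Zorn's Lemma places each such algebra inside a maximal one, but it is
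much harder to show that a given algebra is maximal. Since no closure is
assumed, one has to start from an arbitrary operator outside the algebra and
reach a forbidden self-adjoint operator by finitely many sums and products.

For a long time the only concrete examples were nest algebras~\cite{Ringrose}.
The similarity theory developed by Larson~\cite{Larson} and
Davidson~\cite{DavidsonSim} changed this. From it Orr~\cite{OrrMemoir} derived
his Interpolation Theorem, an exact factorization result for continuous nest
algebras, and with that he built maximal triangular algebras of new kinds.
In~\cite{OrrNew} he went on to construct algebras $\tsrc$ of infinite block
operator matrices, in which three families of Borel sets govern the individual
entries, the tails of the rows and the tails of the columns. The main result
there \cite[Theorems~3.8 and~3.14]{OrrNew} is that $\tsrc$ is triangular when
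the sets form an \emph{extended triangular system}, and is maximal triangular
when the system is maximal. The proof uses the Interpolation Theorem, a
description of Larson's ideal from~\cite{OrrMemoir}, and a classification of the
maximal systems in terms of linear orders and Dedekind cuts. It then considers
entries and rows separately, with two cases for the rows.

Our aim is to prove the same result, in the same generality, without any of
these ingredients. Triangularity is Theorem~\ref{triangular-thm} below and
maximality is Theorem~\ref{maximal-thm}. The main new step is
Lemma~\ref{resolution-lemma}, where a telescoping sum of moving averages is used
to write a spectral projection as $\sum_n u_n\otimes v_n^*$, with each $u_n$
supported to the left of an interval and $v_n$ to the right of it. Routing each
term through a given operator $X$ inside its interval gives an exact
factorization through $X$ at once (Proposition~\ref{factorization-prop}). The
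other change is to make Orr's heuristic point at infinity an actual index. Four
of his six axioms then become transitivity of one relation, and the case analysis
disappears. We do not revisit the recognition criteria of
\cite[Section~5]{OrrNew}.

Several of the ideas have earlier sources. The analytic part of
Lemma~\ref{resolution-lemma} is a form of Calder\'on's reproducing
formula~\cite{Calderon} with one-sided kernels. Such formulas, and the device of
obtaining them by telescoping a polynomial in an approximate identity, are found
in Rychkov's work on extension operators \cite[Proposition~2.1]{Rychkov}. The
choice of orthonormal sequences which diagonalize $X$, and the use of sums of
rank-one operators built from them, follow \cite[Lemma~3.13]{OrrNew} and
\cite[Lemma~2.2]{OrrStable}. What we add is that the reproducing formula makes
those sums exact, so that no appeal to the Interpolation Theorem is needed
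afterwards. In related directions, Anoussis and Katsoulis~\cite{AK} factored the
elements of a continuous nest algebra through diagonal-disjoint ideals, and
Sakhnovich~\cite{Sakhnovich} used convolution operators to make Larson's
non-factorization theorem explicit. None of these results is assumed below.

\section{Preliminaries}

The algebras of~\cite{OrrNew} are built from a multiplicity-free continuous nest
and an atomic masa, both on separable infinite-dimensional spaces. We work in the
standard model for these data, as is done there; see~\cite{DavidsonBook} for
background. Thus $\HH:=L^2[0,1]\otimes\ell^2(\NN)$, the standard basis of
$\ell^2(\NN)$ is $(e_i)$, and $fe_i$ abbreviates an elementary tensor. For a Borel
set $S\subseteq\RR$, let $E(S)$ be multiplication by the characteristic function
$\chi_S$. The nest $\N$ consists of the projections $N_t:=E([0,t])$,
$0\le t\le1$, and $\algN$ is the weakly closed algebra of operators $X$ with
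$N_t^\perp XN_t=0$ for all $t$.

We write $\alpha\otimes\beta^*$ for the operator $\xi\mapsto\ip{\xi}{\beta}\alpha$.
It lies in $\algN$ whenever $\alpha=N_s\alpha$ and $\beta=N_s^\perp\beta$ for
some $s$. Put $E_{i,j}:=I\otimes(e_i\otimes e_j^*)$, $E_i:=E_{i,i}$ and
$M_n:=E_1+\dots+E_n$. The diagonal $\algN\cap\algN^*$ is the commutant $\N'$, and
for $T\in\N'$ each $E_iTE_j$ has the form $fE_{i,j}$ with $f\in L^\infty[0,1]$.
The operators in $\N'$ which commute with every $E_i$ form a masa, denoted $\M$.
Null sets are those of Lebesgue measure, which is written $|\cdot|$.

\begin{definition}
  For $X\in B(\HH)$ and $t\in[0,1]$, the \emph{diagonal seminorm} is
  \[
    i_t(X):=\inf\{\|E(J)XE(J)\| : J \text{ is an open interval containing } t\}.
  \]
\end{definition}

\begin{lemma}\label{seminorm-lemma}
  Each $i_t$ is a seminorm on $B(\HH)$, dominated by the norm and invariant under
  adjoints. Moreover:
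  \begin{enumerate}
    \item[(a)] $i_t$ vanishes on finite-rank operators;
    \item[(b)] $i_t(XY)\le i_t(X)\,i_t(Y)$ for $X,Y\in\algN$;
    \item[(c)] $t\mapsto i_t(X)$ is upper semicontinuous, and hence Borel;
    \item[(d)] if $f\in L^\infty[0,1]$ then $|f(t)|\le i_t(fE_{i,j})$ for
      a.e.\ $t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The norms in the definition decrease as $J$ shrinks to $t$, so $i_t$ is a limit
  of seminorms with the properties in the first sentence. Since $E(J)\to0$
  strongly, (a) holds. Part~(b) follows from the identity
  $E(J)XYE(J)=E(J)XE(J)YE(J)$ for $X,Y\in\algN$, and (c) holds because the
  intervals are open. For~(d), note that the infimum may be taken over the
  countably many $J$ with rational endpoints, and that
  $|f|\le\|f\chi_J\|_\infty$ a.e.\ on each of them.
\end{proof}

\section{The simple uniform algebras}

In this section we recall Orr's construction, restate it with one extra index,
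and show that it produces triangular algebras.

\begin{definition}[{\cite[Definition 3.6]{OrrNew}}]\label{system-def}
  Families $\mathbf{S}=(S_{i,j})$, $\mathbf{R}=(R_i)$ and $\mathbf{C}=(C_j)$ of
  Borel subsets of $[0,1]$ form an \emph{extended triangular system} if, for all
  $i,j,k\in\NN$,
  \[
    \begin{array}{ll}
      (1)\ \ S_{i,i}=[0,1], &
      (2)\ \ S_{i,j}\cap S_{j,i}=\emptyset\ \text{ if } i\ne j,\\[2pt]
      (3)\ \ S_{i,j}\cap S_{j,k}\subseteq S_{i,k},\qquad &
      (4)\ \ C_i\cap S_{i,j}\subseteq C_j,\\[2pt]
      (5)\ \ S_{i,j}\cap R_j\subseteq R_i, &
      (6)\ \ R_i\cap C_j\subseteq S_{i,j}.
    \end{array}
  \]
  The system is \emph{maximal} if no other extended triangular system contains it
  set by set.
\end{definition}

\begin{definition}[{\cite[Definitions 3.3 and 3.7]{OrrNew}}]
  The \emph{simple uniform algebra} $\tsrc$ of such a system consists of those
  $X\in\algN$ for which, for all $i,j\in\NN$,
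  \begin{align*}
    i_t(E_iXE_j)&=0 &&\text{for a.e. } t\notin S_{i,j},\\
    \lim_n i_t(E_iXM_n^\perp)&=0 &&\text{for a.e. } t\notin R_i,\\
    \lim_n i_t(M_n^\perp XE_j)&=0 &&\text{for a.e. } t\notin C_j.
  \end{align*}
\end{definition}

Both definitions can be condensed. Let $\NNbar:=\NN\cup\{\infty\}$, and set
\[
  S_{i,\infty}:=R_i,\qquad S_{\infty,j}:=C_j,\qquad S_{\infty,\infty}:=[0,1].
\]
For $p,q\in\NNbar$, write $p\preceq_t q$ when $t\in S_{p,q}$. Conditions
(3)--(6) are exactly the non-trivial instances of transitivity. Hence
Definition~\ref{system-def} says that \emph{each $\preceq_t$ is a reflexive,
transitive relation on $\NNbar$ whose restriction to $\NN$ is antisymmetric}.

Next put $P_n^p:=E_p$ for $p\in\NN$, and $P_n^\infty:=M_n^\perp$. These
projections lie in $\M$ and are non-increasing in $n$, and
\begin{equation}\label{orthogonality}
  \text{if } p\ne q \text{ then } P_n^pP_m^q=0
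  \text{ for all sufficiently large } m \text{ and } n.
\end{equation}
For $p,q\in\NNbar$ define the seminorm
\[
  \sigma_t^{p,q}(X):=\lim_n i_t(P_n^pXP_n^q)=\inf_n i_t(P_n^pXP_n^q),
\]
which is a Borel function of $t$. Then an operator $X\in\algN$ belongs to $\tsrc$
if and only if, for all $p,q\in\NNbar$ and almost every $t$,
\begin{equation}\label{membership}
  \sigma_t^{p,q}(X)>0\ \Longrightarrow\ p\preceq_t q.
\end{equation}

\begin{theorem}\label{triangular-thm}
  For every extended triangular system, $\T:=\tsrc$ is a triangular algebra, with
  $\T\cap\T^*=\M$.
\end{theorem}

\begin{proof}
  Clearly $\T$ is a linear space. Let $X,Y\in\T$ and insert
  $I=E_1+\dots+E_r+P_r^\infty$ between them. For $n\ge r$,
  Lemma~\ref{seminorm-lemma}(b) gives
  \[
    i_t(P_n^pXYP_n^q)\le\sum_{k=1}^r i_t(P_n^pXE_k)\,i_t(E_kYP_n^q)
      +i_t(P_r^pXP_r^\infty)\,i_t(P_r^\infty YP_r^q).
  \]
  Letting $n\to\infty$ and then $r\to\infty$, we obtain
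  \[
    \sigma_t^{p,q}(XY)\le\sum_{k\in\NNbar}\sigma_t^{p,k}(X)\,\sigma_t^{k,q}(Y).
  \]
  So, off a null set, $\sigma_t^{p,q}(XY)>0$ implies that
  $p\preceq_t k\preceq_t q$ for some $k$, and hence that $p\preceq_t q$. Thus
  $XY\in\T$.

  By~\eqref{orthogonality}, $\M\subseteq\T\cap\T^*$. Conversely let
  $T\in\T\cap\T^*\subseteq\N'$, fix $i\ne j$ in $\NN$, and write
  $E_iTE_j=fE_{i,j}$. By Lemma~\ref{seminorm-lemma}(d),
  \[
    |f(t)|\le i_t(E_iTE_j)=i_t(E_jT^*E_i)\quad\text{a.e.}
  \]
  Thus $f$ vanishes a.e.\ off $S_{i,j}$ and also a.e.\ off $S_{j,i}$. These sets
  are disjoint, so $f=0$. Hence $T\in\M$.
\end{proof}

The next lemma is all that we shall need to know about maximal systems.

\begin{lemma}\label{order-lemma}
  If the system is maximal and $p\not\preceq_t q$, then there are distinct
  $i,j\in\NN$ with $q\preceq_t j\preceq_t i\preceq_t p$.
\end{lemma}

\begin{proof}
  Drop the subscript $t$, and declare that $k\preceq' l$ if either $k\preceq l$,
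  or both $k\preceq p$ and $q\preceq l$. This relation is reflexive and
  transitive, and it properly extends $\preceq$ because $p\preceq' q$.
  Substituting it for $\preceq$ at the single point $t$ keeps all the sets Borel.
  So, by maximality, there are distinct $k,l\in\NN$ with
  $k\preceq' l\preceq' k$.

  At least one of these two relations is new; say $k\preceq p$ and $q\preceq l$.
  The other says that $l\preceq k$, or that $l\preceq p$ and $q\preceq k$. Either
  way, $q\preceq k\preceq p$ and $q\preceq l\preceq p$. Since $p\ne q$, one of
  $p,q$ is finite. If $p$ is finite, take $i:=p$ and
  $j\in\{k,l\}\setminus\{p\}$. Otherwise take $j:=q$ and
  $i\in\{k,l\}\setminus\{q\}$.
\end{proof}

\section{Resolving the identity}

We now come to the construction which takes the place of similarity theory. We
regard $L^2(K)$ as a subspace of $L^2[0,1]$.

\begin{lemma}\label{resolution-lemma}
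  There is an absolute constant $C$ with the following property. For every
  non-null Borel set $K\subseteq[0,1]$ there are functions $u_n,v_n\in L^2(K)$
  and intervals $J_n=(s_n,t_n)\subseteq[0,1]$, $n\in\NN$, such that for all
  $f,g\in L^2[0,1]$:
  \begin{enumerate}
    \item[(a)] $\sum_n\bigl(|\ip{f}{u_n}|^2+|\ip{f}{v_n}|^2\bigr)\le C\|f\|^2$;
    \item[(b)] $\sum_n\ip{f}{v_n}\ip{u_n}{g}=\ip{\chi_Kf}{g}$;
    \item[(c)] $J_n$ meets $K$, $u_n$ vanishes to the right of $s_n$, and $v_n$
      vanishes to the left of~$t_n$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We first treat the whole line in place of $K$. For $k\in\ZZ$ define a moving
  average on $L^2(\RR)$ by
  \[
    T_kf(x):=\int_1^2 f(x+2^{-k}s)\,ds.
  \]
  This is the Fourier multiplier with symbol $m(2^{-k}\xi)$, where
  $m(\xi):=\int_1^2e^{is\xi}\,ds$ satisfies
  \begin{equation}\label{symbol}
    |m(\xi)|\le1,\qquad |1-m(\xi)|\le2|\xi|,\qquad |m(\xi)|\le2/|\xi|.
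  \end{equation}
  The polynomial $\pi(y):=3y^2-2y^3$ satisfies
  \[
    \pi(y)-\pi(z)=(y-z)\,\psi(y,z),\qquad
    \psi(y,z):=3y(1-y)+3z(1-z)+(y-z)^2.
  \]
  Put $F_k:=T_k-T_{k-1}$ and $G_k:=\psi(T_k,T_{k-1})$. Since the $T_k$ commute,
  \begin{equation}\label{telescope}
    \sum_{k=1-r}^{r}F_kG_k=\pi(T_r)-\pi(T_{-r})\longrightarrow I
  \end{equation}
  strongly as $r\to\infty$. Here we used \eqref{symbol}, $\pi(1)=1$, $\pi(0)=0$,
  and dominated convergence on the Fourier side.

  The reason for choosing $\pi$ is that \emph{both} factors $y-z$ and $\psi(y,z)$
  vanish at $(0,0)$ and at $(1,1)$. By \eqref{symbol}, their values at
  $(m(\xi),m(2\xi))$ are therefore bounded by a constant multiple of
  $\omega(\xi):=\min(|\xi|,1/|\xi|)$. So the symbols of $F_k$ and $G_k$ are
  $O(\omega(2^{-k}\xi))$. Summing two geometric series gives
  $\sum_k\omega(2^{-k}\xi)^2\le8/3$, and Plancherel's theorem yields an absolute
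  constant $C$ with
  \begin{equation}\label{square-function}
    \sum_{k\in\ZZ}\bigl(\|F_k^*f\|^2+\|G_kf\|^2\bigr)\le C\|f\|^2.
  \end{equation}

  For each $k$, choose an orthonormal basis of $L^2(\RR)$ in which every vector
  $w$ is supported in some interval $(c,d)$ of length $2^{-k}$. With each pair
  $(k,w)$ associate this interval and the functions
  \[
    u:=F_kw,\qquad v:=G_k^*w.
  \]
  By Parseval's identity, the sum of $|\ip{f}{u}|^2+|\ip{f}{v}|^2$ over all pairs
  is the left side of \eqref{square-function}. The sum of $\ip{f}{v}\ip{u}{g}$
  thus converges absolutely, and it equals
  $\sum_k\ip{G_kf}{F_k^*g}=\ip{f}{g}$ by \eqref{telescope}. Moreover $T_k$ and
  $T_{k-1}$ move the right end of a support to the left by at least $2^{-k}$, and
  their adjoints move the left end to the right by at least $2^{-k}$. As $F_k$
  and $G_k$ are polynomials in these two operators without constant term, $u$
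  vanishes to the right of $c$ and $v$ vanishes to the left of $d$.

  It remains to change variables. The continuous non-decreasing function
  $\phi(x):=|K\cap[0,x]|$ carries Lebesgue measure on $K$ to Lebesgue measure on
  $[0,|K|]$. Hence $Vf:=\chi_K\cdot(f\circ\phi)$ is a partial isometry from
  $L^2(\RR)$ to $L^2[0,1]$ with initial space $L^2[0,|K|]$. Its range contains
  $V\chi_{[0,\phi(x)]}=\chi_{K\cap[0,x]}$ for every $x$, and so is $L^2(K)$.
  Enumerate as $(u_n,v_n)$ those pairs $(Vu,Vv)$ in which neither function is
  zero. Applying the previous paragraph to $V^*f$ and $V^*g$ gives (a) and~(b),
  and (b) shows that the list is infinite. For each retained pair we have
  $0<c<d<|K|$. Let $s_n$ be the largest point where $\phi=c$, and $t_n$ the
  smallest point where $\phi=d$. Then $|K\cap J_n|=d-c>0$, while $\phi>c$ to the
  right of $s_n$ and $\phi<d$ to the left of $t_n$. This proves~(c).
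\end{proof}

\section{Proving maximality}

We shall use the intervals $J_n$ to factor a matrix unit through a given
operator. The following term records what is needed to place the factors in
$\tsrc$.

\begin{definition}
  Let $K\subseteq[0,1]$ be closed and let $p,q\in\NNbar$. An operator $Z\in\algN$
  is \emph{of type $(K;p,q)$} if $\sigma_t^{k,l}(Z)=0$ whenever $t\notin K$ or
  $(k,l)\ne(p,q)$.
\end{definition}

By \eqref{membership}, such an operator lies in $\tsrc$ as soon as
$K\subseteq S_{p,q}$. For example, $E(K)E_{j,i}$ is of type $(K;j,i)$, by
\eqref{orthogonality} and the fact that $K$ is closed.

\begin{proposition}\label{factorization-prop}
  Let $X\in\algN$, $p,q\in\NNbar$ and $a>0$, and suppose that
  $\sigma_t^{p,q}(X)>a$ for all $t$ in a closed non-null set $K\subseteq[0,1]$.
  Then for any $i,j\in\NN$ there are operators $A$ of type $(K;i,p)$ and $B$ of
  type $(K;q,j)$ such that
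  \[
    AXB=E(K)E_{i,j}.
  \]
\end{proposition}

\begin{proof}
  Take $u_n$, $v_n$ and $J_n$ from Lemma~\ref{resolution-lemma}. We first choose
  orthonormal sequences $\beta_n=P_n^pE(J_n)\beta_n$ and
  $\gamma_n=P_n^qE(J_n)\gamma_n$ such that
  \begin{equation}\label{diagonalize}
    c_n:=\ip{X\gamma_n}{\beta_n}>a,\qquad
    \ip{X\gamma_m}{\beta_n}=0\quad(m\ne n).
  \end{equation}
  At step $n$, let $\F$ be the span of $\beta_m$, $\gamma_m$, $X\gamma_m$ and
  $X^*\beta_m$ for $m<n$. Let $P$ and $Q$ be the projections onto the
  intersections of $\F^\perp$ with the ranges of $P_n^pE(J_n)$ and $P_n^qE(J_n)$,
  respectively. Then $PXQ$ differs from $E(J_n)P_n^pXP_n^qE(J_n)$ by an operator
  of finite rank. Taking $t\in J_n\cap K$ and using
  Lemma~\ref{seminorm-lemma}(a), we get
  \[
    \|PXQ\|\ge i_t(PXQ)=i_t(P_n^pXP_n^q)\ge\sigma_t^{p,q}(X)>a.
  \]
  So there are unit vectors $\beta_n=P\beta_n$ and $\gamma_n=Q\gamma_n$ with
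  $\ip{X\gamma_n}{\beta_n}>a$. They are orthogonal to $\F$, which completes the
  induction.

  Now define
  \[
    A:=\sum_n c_n^{-1}\,(u_ne_i)\otimes\beta_n^*,\qquad
    B:=\sum_n\gamma_n\otimes(v_ne_j)^*.
  \]
  By Lemma~\ref{resolution-lemma}(a) and orthonormality, the series for $A^*$ and
  $B$ converge strongly, with $\|A\|\le\sqrt C/a$ and $\|B\|\le\sqrt C$. By
  Lemma~\ref{resolution-lemma}(c), $u_n$ is supported to the left of $\beta_n$,
  and $\gamma_n$ to the left of $v_n$. So every summand lies in $\algN$, and hence
  so do $A$ and $B$. By \eqref{diagonalize} and Lemma~\ref{resolution-lemma}(b),
  for all $\xi,\eta\in\HH$,
  \[
    \ip{XB\xi}{A^*\eta}=\sum_n\ip{\xi}{v_ne_j}\ip{u_ne_i}{\eta}
      =\ip{E(K)E_{i,j}\xi}{\eta}.
  \]
  Thus $AXB=E(K)E_{i,j}$.

  Finally we check the types. Since $A=E(K)E_iA$ and $K$ is closed,
  $\sigma_t^{k,l}(A)=0$ if $t\notin K$ or $k\ne i$. If $l\ne p$ and $n$ is large,
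  then \eqref{orthogonality} shows that $P_n^l\beta_m=0$ for all but finitely
  many $m$. Hence $AP_n^l$ has finite rank, and again $\sigma_t^{k,l}(A)=0$. So
  $A$ is of type $(K;i,p)$. The same argument applies to $B^*$, and since
  $\sigma_t^{k,l}(B)=\sigma_t^{l,k}(B^*)$, it shows that $B$ is of type
  $(K;q,j)$.
\end{proof}

\begin{theorem}\label{maximal-thm}
  For every maximal extended triangular system, $\T:=\tsrc$ is a maximal
  triangular algebra.
\end{theorem}

\begin{proof}
  By Theorem~\ref{triangular-thm}, $\T$ is triangular. Let $\A\supseteq\T$ be a
  triangular algebra and let $X\in\A$. The diagonal $\A\cap\A^*$ is abelian and
  contains the masa $\M$, so it equals $\M$.

  For $s\in[0,1]$, put $Y:=N_s^\perp XN_s\in\A$. Its adjoint $N_sX^*N_s^\perp$ is
  in $\algN$ and satisfies $i_t(Y^*)=0$ for $t\ne s$, so $Y^*\in\T$. Thus
  $Y\in\M$, and $Y=YN_s=N_sY=0$. This shows that $X\in\algN$.

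  Suppose that $X\notin\T$. Then there are $p,q\in\NNbar$ and a non-null set of
  $t$ for which $\sigma_t^{p,q}(X)>0$ and $p\not\preceq_t q$. By
  Lemma~\ref{order-lemma}, this set is covered by the countably many Borel sets
  \[
    S_{q,j}\cap S_{j,i}\cap S_{i,p}\cap\{t:\sigma_t^{p,q}(X)>a\},
  \]
  where $i\ne j$ are in $\NN$ and $a>0$ is rational. One of them is non-null, and
  so contains a closed non-null set $K$. Take $A$ and $B$ from
  Proposition~\ref{factorization-prop}. The operators $A$, $B$ and $E(K)E_{j,i}$
  all belong to $\T$, because $K$ is contained in $S_{i,p}$, $S_{q,j}$ and
  $S_{j,i}$, respectively. Therefore $\A$ contains both $AXB=E(K)E_{i,j}$ and its
  adjoint. But $E(K)E_{i,j}\notin\M$, since $i\ne j$ and $K$ is non-null. This
  contradiction shows that $\A=\T$.
\end{proof}

\begin{remark}
  The same construction proves the Interpolation Theorem itself
  (\cite[Theorem~3.1]{OrrMemoir}, in the form stated in
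  \cite[Theorem~2.5]{OrrNew}). That theorem says that if $X$ lies in the algebra
  of a continuous nest on a separable space, $a>0$, and
  $S:=\{t:i_t(X)\ge a\}$, then $AXB=E(S)$ for some $A$ and $B$ in the nest
  algebra. To see this, represent the nest on $\bigoplus_r L^2(\Omega_r)$ with
  Borel sets $\Omega_r\subseteq[0,1]$. Apply Lemma~\ref{resolution-lemma} in each
  summand for which $S\cap\Omega_r$ is non-null, and merge the resulting
  sequences. As the summands are orthogonal and $C$ is absolute, the merged
  sequences satisfy (a) and~(c), and satisfy (b) with $E(S)$ in place of
  $\chi_K$. The first two paragraphs of the proof of
  Proposition~\ref{factorization-prop}, with $I$ in place of $P_n^p$ and $P_n^q$
  and $a/2$ in place of $a$, now give $AXB=E(S)$ with $\|A\|\,\|B\|\le2C/a$.
\end{remark}

\end{document}
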